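\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The shortest Dirichlet polynomial approximating an $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a Dirichlet polynomial must be in order to approximate an $L$-function of degree $d$ on the critical line at height $T$, a problem of Bombieri and Friedlander. For coefficients of size $e^{o(T)}$ the answer is asymptotically the analytic conductor. For $d>1$ we find the exact rate at which larger coefficients reduce the exponent of the length. With unrestricted coefficients the least length is asymptotic to $\frac{d-1}{2}T\log T$. All results are unconditional.
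\end{abstract}

\maketitle

\section{Introduction}

Many arguments about an $L$-function begin by replacing it with a Dirichlet polynomial, and their strength depends on how short that polynomial is. The model is the formula of Hardy and Littlewood \cite[Theorem 4.11]{Ti}, which approximates $\zeta(\half+it)$ by a partial sum with slightly more than $t/2\pi$ terms. One may ask whether other coefficients would give something shorter.

We work in the extended Selberg class. Thus $L(s)=\sum a(n)n^{-s}$ converges absolutely for $\Re s>1$, the function $(s-1)^kL(s)$ is entire of finite order for some $k$, and
$$
L(s)=X(s)\overline{L(1-\bar s)},\qquad
X(s)=\omega Q^{1-2s}\prod_j\frac{\Gamma(\alpha_j(1-s)+\bar\mu_j)}{\Gamma(\alpha_js+\mu_j)},
$$
with $|\omega|=1$, $Q>0$, $\alpha_j>0$ and $\Re\mu_j\ge0$. We assume that $a(1)=1$ and that the degree $d=2\sum\alpha_j$ is positive. The analytic conductor is
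$$
C(t)=Q^2\prod_j(\alpha_jt)^{2\alpha_j}.
$$
It is a constant multiple of $t^d$, and equals $t/2\pi$ for $\zeta(s)$. For a Dirichlet polynomial $D(s)=\sum_{n\le x}c(n)n^{-s}$ of length $x$ we put
$$
\|D\|=\sum_{n\le x}|c(n)|,\qquad
\E(D)=\frac1T\int_T^{2T}\big|L(\half+it)-D(\half+it)\big|^2dt.
$$
The coefficients may depend on $T$ in any way. A smoothed partial sum of length $(1+\varepsilon)C(2T)$ has $\E(D)\to0$.

Bombieri and Friedlander \cite{BF} raised the problem of showing that nothing much shorter will do, for coefficients of moderate size. We summarize their results from memory, and use none of them. On the critical line they obtain $x\ge T^{1-o(1)}$, which is the correct exponent only for $d=1$. They reach the exponent $d$ by comparing the zeros of $L$ with those of $D$, but for approximations that hold to the left of the critical line. On the line itself and for $d>1$, the polynomials in question are too long for the mean value theorem, and in large degree the mean square of $L$ is not known either.

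Our first theorem settles the problem on the critical line in every degree. It also gives the error of the best approximation.

\begin{theorem}\label{T1}
Fix $\xi>0$, and let $B=B(T)\ge T^{2d}$ satisfy $\log B=o(T)$. As $T\to\infty$,
$$
\min_D\E(D)\longrightarrow\int_1^2\sum_{m<u^d/\xi}\frac{|a(m)|^2}{m}\,du,
$$
where $D$ runs over the Dirichlet polynomials of length $\xi C(T)$ with $\|D\|\le B$. In particular, if $\log\|D\|=o(T)$ and $\E(D)\to0$, then $x\ge(1-o(1))C(2T)$.
\end{theorem}

For the zeta-function the condition on the coefficients can be dropped if the interval is lengthened. So the constant $1/2\pi$ of Hardy and Littlewood cannot be lowered by any choice of coefficients.

\begin{corollary}
Fix $0<\varepsilon<1$. For large $T$, every Dirichlet polynomial $D$ of length $(1-\varepsilon)T/2\pi$ satisfies
$$
\int_{\sqrt T}^T\big|\zeta(\half+it)-D(\half+it)\big|^2dt\gg_\varepsilon T.
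$$
\end{corollary}

For $d>1$ some condition on the coefficients is necessary, and we can say what each shorter length costs. For $1<\theta<d$ define
$$
\beta_d(\theta)=\frac12\int_\theta^d\sqrt{\frac{(d-u)(u+d-\theta-1)}{(u-1)(u-\theta)}}\,du.
$$

\begin{theorem}\label{T2}
Fix $1<\theta<d$ and $\beta>0$, and let $T$ be large.
\begin{enumerate}
\item If $\beta<\beta_d(\theta)$, then $\E(D)\gg1$ for every $D$ of length $T^\theta$ with $\|D\|\le T^{\beta T}$.
\item If $\beta>\beta_d(\theta)$, then some $D$ of length $T^\theta$ with $\|D\|\le T^{\beta T}$ satisfies $L(\half+it)=D(\half+it)+O(1/T)$ for $T\le t\le2T$.
\end{enumerate}
\end{theorem}

Thus the bound $x\ge T^{d-o(1)}$ survives as long as $\log\|D\|=o(T\log T)$, and no further. With no restriction on the coefficients we obtain an asymptotic formula for the least length.

\begin{theorem}\label{T3}
Suppose that $d>1$, fix $\gamma>0$, and let $T$ be large.
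\begin{enumerate}
\item If $\gamma<(d-1)/2$, then $\E(D)\gg1$ for every $D$ of length $\gamma T\log T$.
\item If $\gamma>(d-1)/2$, then some $D$ of length $\gamma T\log T$ satisfies $L(\half+it)=D(\half+it)+O(1/T)$ for $T\le t\le2T$.
\end{enumerate}
\end{theorem}

Finally one may free the frequencies as well, and count only the number of terms.

\begin{theorem}\label{T4}
There is a constant $c=c(L)>0$ with the following property. If $T$ is large and $P(s)=\sum_{j\le K}c_je^{-\lambda_js}$, with arbitrary complex $c_j$ and $\lambda_j$, satisfies $\E(P)\le c$, then $K\ge cT$.
\end{theorem}

\begin{remark}
For $d=1$, Theorem \ref{T4} shows that with unrestricted coefficients the least length on $[T,2T]$ has order $T$. We do not determine the constant in that case.
\end{remark}

The lower bounds make no use of zeros. By the functional equation, $L$ contains near height $t$ an oscillation of amplitude one and frequency $\log C(t)$, and we detect it with a suitable kernel. A Dirichlet polynomial can imitate this oscillation only if it grows like $T^{du}$ at distance $u$ to the left of the critical line. The next proposition makes this precise. It also removes the terms with $n\le T^{1-\varepsilon}$, which are too few to matter.

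\begin{propA}
Suppose that $d>1$, fix $0<\varepsilon,\delta\le\frac18$, and let $T$ be large. To each $D$ of length $x$ with $\E(D)\le1$ one can attach a Dirichlet polynomial $D^*$, independent of $\delta$, with the following properties.
\begin{enumerate}
\item[(a)] $D^*$ is supported on $T^{1-\varepsilon}<n\le x$, and $\|D^*\|\le e^T\|D\|$.
\item[(b)] $|D^*(\half+it)|\le e^T$ for $|t-\frac32T|\le\frac12(1-\varepsilon)T$.
\item[(c)] We have $\E(D)\ge\delta$ provided that
\begin{equation}\label{growth}
|D^*(\half-u+it)|\le e^T\,T^{(d-2\delta)u}\qquad\big(|t-\tfrac32T|\le2\delta T,\ \ 0\le u\le\delta T\big).
\end{equation}
\end{enumerate}
\end{propA}

The upper bounds come from approximating one frequency at a time.

\begin{propB}
Suppose that $d>1$. Let either $x=T^\theta$ with $1<\theta<d$, or $x=\gamma T\log T$ with $\gamma>(d-1)/2$. For large $T$ and every $y$ with $x<y\le2C(2T)$ there are numbers $b(n)$ such that
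$$
\Big|y^{-it}-\sum_{n\le x}b(n)n^{-it}\Big|\le e^{-T}\qquad(T\le t\le2T).
$$
In the first case one can require $\sum|b(n)|\le T^{\beta T}$, for any fixed $\beta>\beta_d(\theta)$.
\end{propB}

Several of our tools are familiar. Coefficients are extracted from the functional equation by oscillatory integrals in the classification of $L$-functions of degree one \cite{KP,So}. Radziwi\l\l{} \cite{Ra} obtains lower bounds for mean squares of long Dirichlet polynomials by testing them against kernels with a prescribed Fourier transform, and we use the same device. Elliptic integrals like $\beta_d(\theta)$ occur in the asymptotics of prolate spheroidal functions \cite{Sl}. The second case of Proposition B extends Kapteyn's inequality for Bessel functions. Theorem \ref{T4} rests on the old observation, going back to Prony and Kronecker, that the translates of an exponential sum span a space of small dimension.

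Throughout, $\ell=\log T$. Implied constants may depend on $L$ and on the parameters that have been fixed.

\section{Key ideas}

We begin with a local form of the functional equation. Recall that $L$ grows at most polynomially in vertical strips, and that $|X(\half+it)|=1$.

\begin{lemma}\label{L1}
Let $s=\half+it$ with $T\le t\le2T$, and let $y\asymp T^d$. For $z=-1+iv$ with $|v|\le T/2$,
$$
L(s+z)y^z=X(s)\sum_{m\ge1}\frac{\overline{a(m)}}{m^{1-s}}\Big(\frac{my}{C(t)}\Big)^z+O\Big(\frac{1+v^2}{T}\Big).
$$
\end{lemma}

\begin{proof}
Apply the functional equation at $s+z$, where the dual series converges absolutely. Stirling's formula gives $(X'/X)(\sigma+it)=-\log C(t)+O(1/t)$ for bounded $\sigma$. So for $|v|\le\sqrt T$,
$$
X(s+z)=X(s)C(t)^{-z}\big(1+O(|z|^2/T)\big).
$$
For $\sqrt T<|v|\le T/2$ it is enough to note that $X(s+z)y^z$ and $(y/C(t))^z$ are bounded.
\end{proof}

This identifies the error made by a smoothed partial sum.

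\begin{lemma}\label{L2}
Let $W$ be a fixed smooth function on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $x\asymp T^d$ and $D_W(s)=\sum a(n)W(n/x)n^{-s}$. For $s=\half+it$ with $T\le t\le 2T$,
$$
L(s)-D_W(s)=X(s)\sum_{m\ge1}\frac{\overline{a(m)}}{m^{1-s}}\Big(1-W\Big(\frac{C(t)}{mx}\Big)\Big)+O(1/T).
$$
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde W$ decays rapidly in vertical strips, and its only pole is at $0$, with residue $1$. In
$$
D_W(s)=\frac1{2\pi i}\int_{(1)}L(s+z)x^z\widetilde W(z)\,dz
$$
move the contour to $\Re z=-1$. The pole at $0$ gives $L(s)$, and a pole at $z=1-s$ contributes $O(1/T)$. Now insert Lemma \ref{L1} and use $\frac1{2\pi i}\int_{(-1)}\widetilde W(z)v^{-z}dz=W(v)-1$.
\end{proof}

To show that this error is unavoidable we isolate its terms with a Gaussian. Fix $0<\delta\le\frac18$ and put
$$
g(v)=\frac{e^{-v^2/H^2}}{H\sqrt\pi},\qquad
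\langle F\rangle_{t,y}=\int_{-\delta T}^{\delta T}F(\half+it+iv)\,y^{iv}g(v)\,dv.
$$
Note that $\int_\R g(v)e^{i\lambda v}dv=e^{-H^2\lambda^2/4}$.

\begin{lemma}\label{L3}
Fix an integer $m\ge1$, and suppose that $T^{1/4}\le H=o(\sqrt T)$. Uniformly for $s=\half+it$ with $T\le t\le2T$,
$$
\langle L\rangle_{t,\,C(t)/m}=X(s)\,\overline{a(m)}\,m^{s-1}+o(1).
$$
\end{lemma}

\begin{proof}
Extend the integral to $\R$, write $z=iv$, and move the contour to $\Re z=-1$. No pole is crossed. By Lemma \ref{L1} the result is
$$
X(s)\sum_{n\ge1}\frac{\overline{a(n)}}{n^{1-s}}\exp\Big(-\frac{H^2}4\log^2\frac nm\Big)+O(H^2/T).
$$
The terms with $n\ne m$ contribute $o(1)$.
\end{proof}

Both halves of Theorem \ref{T2} come from one extremal problem, applied once in the variable $t$ and once in the frequency. For $r>1$ and $\Im z\ge0$ let
$$
U_r(z)=\Im\int_0^z\sqrt{\frac{r^2-w^2}{1-w^2}}\,dw,
\qquad
I(r)=\int_1^r\sqrt{\frac{r^2-v^2}{v^2-1}}\,dv,
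$$
where the first root equals $r$ at $w=0$. Put $U_r(\bar z)=U_r(z)$. On the real axis $U_r$ is even. It vanishes on $[0,1]$, increases strictly on $[1,r]$, and equals $I(r)$ on $[r,\infty)$. Near the origin,
\begin{equation}\label{slope}
U_r(z)=(r+O(|z|^2))\,|\Im z|.
\end{equation}
The substitution $u=\frac12(\theta+1)+\frac12(\theta-1)v$ shows that
\begin{equation}\label{r0}
\beta_d(\theta)=\frac{\theta-1}4\,I(r_0),\qquad\text{where}\quad\frac{\theta+1}2+\frac{\theta-1}2\,r_0=d.
\end{equation}

\begin{lemma}\label{L4}
Let $R>0$. Suppose that $F$ is entire, that $|F|\le1$ on $[-1,1]$, and that $|F(z)|\le e^{R(I(r)+|\Im z|)}$ for all $z$. Then $|F(z)|\le e^{RU_r(z)}$ for all $z$.
\end{lemma}

\begin{proof}
The integrand defining $U_r$ is purely imaginary for real $w$ with $1<|w|<r$. By reflection, $U_r$ is harmonic off the set $S=\{v\in\R:|v|\le1\text{ or }|v|\ge r\}$. The integrand is $1+O(|w|^{-2})$ at infinity, so $U_r(z)=|\Im z|+O(1)$. Hence $\log|F|-RU_r$ is subharmonic and bounded above off $S$, and it is at most $0$ on $S$. The Phragm\'en--Lindel\"of principle gives the claim.
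\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $x=\xi C(T)$, so that $C(t)/x=(t/T)^d/\xi$. Fix a small $\delta>0$.

For the upper bound take $0\le W\le1$ in Lemma \ref{L2}, with $W=1$ on $[0,1-\delta]$. Then $\|D_W\|\le B$ for large $T$. Only the boundedly many $m<C(t)/((1-\delta)x)$ appear in that lemma. After squaring and integrating, the cross terms tend to zero by the Riemann--Lebesgue lemma. Therefore
$$
\E(D_W)\le\int_1^2\sum_{m<u^d/((1-\delta)\xi)}\frac{|a(m)|^2}m\,du+o(1).
$$

For the lower bound choose $H\ge T^{1/4}$ with $H^2=o(T)$ and $\log B=o(H^2)$. Let $D$ have length $x$ and $\|D\|\le B$. For $y\ge(1+\delta)x$, extending the integral to $\R$ gives
$$
|\langle D\rangle_{t,y}|\le B\exp\big(-\tfrac14H^2\log^2(1+\delta)\big)+B\exp(-\delta^2T^2/H^2)=o(1).
$$
By Lemma \ref{L3}, it follows that
$$
|\langle L-D\rangle_{t,\,C(t)/m}|^2=\frac{|a(m)|^2}m+o(1)\qquad\text{for }m\le M(t):=\frac{C(t)}{(1+\delta)x}.
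$$
The boundedly many functions $v\mapsto(C(t)/m)^{-iv}$ are asymptotically orthonormal for the measure $g(v)dv$ on $[-\delta T,\delta T]$. So Bessel's inequality yields
$$
\int_{-\delta T}^{\delta T}|(L-D)(\half+it+iv)|^2g(v)\,dv\ge\sum_{m\le M(t)}\frac{|a(m)|^2}m-o(1).
$$
Integrating over $(1+\delta)T\le t\le(2-\delta)T$, we obtain
$$
\E(D)\ge\int_{1+\delta}^{2-\delta}\sum_{m\le u^d/((1+\delta)\xi)}\frac{|a(m)|^2}m\,du-o(1).
$$
Letting $\delta\to0$ proves the limit formula. Since $a(1)=1$, the limit is positive for every $\xi<2^d$, which gives the last assertion. \qed

\begin{proof}[Proof of the Corollary]
We may assume that the integral is at most $T$. Then $\int_{\sqrt T}^T|D(\half+it)|^2dt\ll T\log T$. The numbers $\log n$ with $n\le x$ are $1/x$-separated, so the mean value theorem of Montgomery and Vaughan \cite{MV} gives
$$
\int_{\sqrt T}^T|D(\half+it)|^2dt\ge(T-\sqrt T-2\pi x)\sum_{n\le x}\frac{|c(n)|^2}n.
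$$
Hence $\|D\|\le T^2$ for large $T$. Now apply Theorem \ref{T1} on $[T/2,T]$ with $\xi=2(1-\varepsilon)$.
\end{proof}

\section{Proof of Proposition A}

Since $\E(D)\le1$, there is a constant $A=A(L)\ge1$ such that $D(\half+it)$ has norm at most $T^{A-1}$ in $L^2[T,2T]$. Write $\hat f(\lambda)=\int f(v)e^{-i\lambda v}dv$, and fix a smooth even probability density $\varphi$ supported in $[-1,1]$. With $Y=T^{1-\varepsilon}$, define $\kappa$ by
$$
\hat\kappa(\lambda)=\hat\varphi(T^{-A}\lambda)\prod_{n\le Y}\Big(1-\hat\varphi\big(T^{\varepsilon/2}(\lambda-\log n)\big)\Big).
$$
Each factor of the product is the transform of a measure of total variation at most $2$, supported in $|v|\le T^{\varepsilon/2}$. So $\kappa$ is supported in $|v|\le2T^{1-\varepsilon/2}$, with $\|\kappa\|_1\le2^Y$ and $\|\kappa\|_2\ll T^{A/2}2^Y$. Put
$$
D^*(s)=\int D(s+iv)\kappa(v)\,dv=\sum_{n\le x}c(n)\hat\kappa(\log n)n^{-s}.
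$$
Property (a) holds because $\hat\kappa(\log n)=0$ for $n\le Y$. Property (b) follows from the Cauchy--Schwarz inequality.

For (c), take $H^2=T/\ell$. Let $|t-\frac32T|\le\delta T$ and $y=C(t)$. We first show that
\begin{equation}\label{same}
\langle D^*\rangle_{t,y}=\langle D\rangle_{t,y}+o(1).
\end{equation}
Let $\psi(v)=y^{iv}g(v)$, and let $\psi_0$ be its restriction to $|v|\le\delta T$. Then
$$
\langle D^*\rangle_{t,y}-\langle D\rangle_{t,y}=\int D(\half+it+iv)\,(\kappa*\psi_0-\psi_0)(v)\,dv,
$$
and $T\le t+v\le2T$ on the support of the integrand. We have $\hat\psi(\lambda)=e^{-H^2(\lambda-\log y)^2/4}$. If $|\lambda-\log y|\le1$, the rapid decay of $\hat\varphi$ gives $\hat\kappa(\lambda)=1+O(T^{-A})$. For other $\lambda$ the bound $|\hat\kappa|\le2^Y$ is absorbed by $\hat\psi$, since $Y=o(H^2)$. Hence $\|\kappa*\psi-\psi\|_2\ll T^{-A}$ by Plancherel's theorem. Replacing $\psi$ by $\psi_0$ costs $O(2^Ye^{-\delta^2T\ell})$, and \eqref{same} follows.

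Next we estimate $\langle D^*\rangle_{t,y}$. Its integrand is entire in $v$, so we may integrate along the two segments from $-\delta T$ to $i\delta T$ to $\delta T$. There $v=w+iu$ with $u\ge0$ and $|w|+u=\delta T$. By \eqref{growth}, the integrand is at most
$$
e^T\,T^{(d-2\delta)u}\,y^{-u}\,e^{\ell(u^2-w^2)/T}
\le\exp\Big(O(T)-\ell\Big(\delta u+\frac{w^2}T\Big)\Big)
\le\exp\big(O(T)-\tfrac14\delta^2T\ell\big).
$$
Thus $\langle D^*\rangle_{t,y}=o(1)$. By \eqref{same} and Lemma \ref{L3} with $m=1$, we have $|\langle L-D\rangle_{t,y}|=1+o(1)$. The Cauchy--Schwarz inequality now gives
$$
\int_{-\delta T}^{\delta T}|(L-D)(\half+it+iv)|^2g(v)\,dv\ge1-o(1).
$$
Integrating over $|t-\frac32T|\le\delta T$ yields $\E(D)\ge2\delta-o(1)$. \qed

\section{Deduction of the lower bounds in Theorems \ref{T2} and \ref{T3}}

We may assume that $\E(D)\le1$. It is then enough to verify \eqref{growth} for some $\varepsilon$ and $\delta$ that do not depend on $D$ or $T$. Put $\tau=\frac12(1-\varepsilon)T$. For a real number $\nu$ to be chosen, consider
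$$
F(z)=e^{-T}\,T^{i\nu\tau z}\,D^*\big(\half+i(\tfrac32T+\tau z)\big).
$$
By (b), $|F|\le1$ on $[-1,1]$. In the range of \eqref{growth},
\begin{equation}\label{back}
|D^*(\half-u+it)|=e^T\,T^{\nu u}\,|F(z)|,\qquad\text{with }\Im z=u/\tau\text{ and }z\ll\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Take $\nu=\frac12(\theta+1-\varepsilon)$, and put $h=\frac12(\theta-1+\varepsilon)$ and $R=h\tau\ell$. By (a), every $n$ occurring in $D^*$ satisfies $|\log n-\nu\ell|\le h\ell$, and
$$
|F(z)|\le T^{\beta T}e^{R|\Im z|}.
$$
In view of \eqref{r0} we can choose $r<r_0$ close to $r_0$, and then $\varepsilon$ small, so that $\beta T\ell\le RI(r)$ and $\nu+hr<d$. Lemma \ref{L4}, together with \eqref{slope} and \eqref{back}, gives
$$
|D^*(\half-u+it)|\le e^T\,T^{(\nu+hr+O(\delta^2))u}.
$$
This implies \eqref{growth} when $\delta$ is small.
\end{proof}

When the coefficients are unrestricted, we use Tur\'an's lemma in place of the bound on $\|D\|$ (see \cite{Na}). It states that there is an absolute constant $A_0\ge1$ such that, for every sum $p(v)=\sum_{j\le K}c_je^{i\lambda_jv}$ with real $\lambda_j$ and all intervals $J'\subset J$,
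$$
\sup_J|p|\le\big(A_0|J|/|J'|\big)^K\sup_{J'}|p|.
$$

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Take $\nu=1$. Then $F$ is a sum of at most $K=\lfloor\gamma T\ell\rfloor$ exponentials, with real frequencies of modulus at most $\varepsilon T\ell$. Tur\'an's lemma gives $|F(v)|\le(A_0|v+i|)^K$ for real $v$. Applying the Phragm\'en--Lindel\"of principle to $F(z)/(z\pm i)^K$ in the two half-planes, we find that
$$
|F(z)|\le\big(A_0(1+|z|)\big)^Ke^{\varepsilon T\ell|\Im z|}.
$$

Let $G(z)=\log|z+\sqrt{z^2-1}|\ge0$ be the Green function of the complement of $[-1,1]$. On the ellipse $G=\log(1/\varepsilon)$ we have $|z|\le1/\varepsilon$. So there
$$
\log|F|\le K\log(1/\varepsilon)+A_1T\ell,
$$
with $A_1$ depending only on $d$. The maximum principle between the segment and the ellipse gives
$$
\log|F(z)|\le\gamma'\,T\ell\,G(z),\qquad\gamma'=\gamma+\frac{A_1}{\log(1/\varepsilon)},
$$
inside the ellipse. Near the origin $G(z)=(1+O(|z|^2))|\Im z|$. Hence, by \eqref{back},
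$$
|D^*(\half-u+it)|\le e^T\,T^{(1+2\gamma'/(1-\varepsilon)+O(\delta^2))u}.
$$
Since $1+2\gamma<d$, we obtain \eqref{growth} on taking first $\varepsilon$ and then $\delta$ small.
\end{proof}

\section{Proof of Proposition B and the upper bounds}

We argue by duality in $C[T,2T]$. Let $\mu$ be a complex measure on $[T,2T]$ of total variation $1$, and put
$$
\Phi(\lambda)=\int e^{-i\lambda(t-3T/2)}\,d\mu(t).
$$
This function is entire, with $|\Phi(\lambda)|\le e^{T|\Im\lambda|/2}$. Moreover $|\Phi(\log y)|=|\int y^{-it}d\mu(t)|$.

\subsection{The case $x=\gamma T\log T$}

By the Hahn--Banach theorem it suffices to show that $|\Phi(\log y)|\le e^{-T}$ whenever $\Phi(\log n)=0$ for all $n\le x$. Fix $h$ with $d-1<h<2\gamma$, and put
$$
F(z)=\Phi(\ell(1+hz)),\qquad R=hT\ell/2.
$$
The integers $T<n\le x$ provide $K\ge R$ distinct zeros of $F$, all of size $o(1)$.

Let $\Omega$ be the plane slit along the real rays $|v|\ge1$. Then $\phi(z)=z/(1+\sqrt{1-z^2})$ maps $\Omega$ conformally onto the unit disc. Writing $z=\sin w$ with $|\Re w|<\pi/2$ shows that $\Re\sqrt{1-z^2}\ge|\Im z|$ on $\Omega$. So $F(z)e^{-R\sqrt{1-z^2}}$ is bounded by $1$ there. Dividing by the Blaschke factors of the $K$ zeros, we get
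$$
|F(z)|\le e^{R\sqrt{1-z^2}}\big(\phi(z)+o(1)\big)^K\le\Big(\phi(z)e^{\sqrt{1-z^2}}+o(1)\Big)^K,
$$
uniformly for $z$ in compact subsets of $[0,1)$.

The function $\phi(z)e^{\sqrt{1-z^2}}$ has logarithmic derivative $\sqrt{1-z^2}/z$, so it increases strictly to $1$ on $[0,1]$. The frequency $\log y$ corresponds to a point $0\le z\le(d-1)/h+o(1)$, which stays away from $1$. Therefore $|\Phi(\log y)|\le e^{-cT\ell}$ for some $c>0$. \qed

\subsection{The case $x=T^\theta$}

Put $\nu=\frac12(\theta+1)$, $h=\frac12(\theta-1)-\varepsilon$ and $R=hT\ell/2$. By \eqref{r0} we can fix $r>r_1>r_0$, and then a small $\varepsilon>0$, so that
$$
\tfrac14(\theta-1)I(r)<\beta,\qquad\nu+hr_1>d.
$$
Suppose first that $|\Phi(\log n)|\le T^{-\beta T}$ for all $n\le x$. We claim that
\begin{equation}\label{band}
|\Phi(\lambda)|\le e^{-RI(r)}\qquad\text{for }(1+\varepsilon)\ell\le\lambda\le(\theta-\varepsilon)\ell.
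\end{equation}

To see this, let $n_0=\lfloor e^\lambda\rfloor$ and $J=\lceil2\beta T/\varepsilon\rceil$. Interpolate $\Phi$ at the points $\lambda_j=\log(n_0+j)$, $1\le j\le J$, noting that $n_0+J\le x$. We have
$$
|\lambda-\lambda_j|\le j/n_0,\qquad|\lambda_j-\lambda_k|\ge|j-k|/(2n_0).
$$
So the $j$th Lagrange basis polynomial has modulus at most $2^J\binom Jj$ at $\lambda$. Since $|\Phi^{(J)}|\le T^J$ on $\R$, the remainder is at most $(T/n_0)^J$. Thus
$$
|\Phi(\lambda)|\le4^JT^{-\beta T}+(2T^{-\varepsilon})^J\le e^{O(T)}T^{-\beta T},
$$
which proves \eqref{band}.

Now apply Lemma \ref{L4} to $F(z)=e^{RI(r)}\Phi(\ell(\nu+hz))$. The frequency $\log y$ corresponds to a point $1\le z\le r_1$. Hence
$$
|\Phi(\log y)|\le e^{-R(I(r)-U_r(r_1))}\le e^{-T}.
$$
If instead $|\Phi(\log n)|>T^{-\beta T}$ for some $n\le x$, we use the trivial bound $|\Phi(\log y)|\le1$. In both cases,
$$
\Big|\int y^{-it}d\mu\Big|\le e^{-T}+T^{\beta T}\max_{n\le x}\Big|\int n^{-it}d\mu\Big|.
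$$
So no measure separates $y^{-it}$ from the closed convex set of functions that lie within $e^{-T}$ of some $\sum_{n\le x}b(n)n^{-it}$ with $\sum|b(n)|\le T^{\beta T}$. By the Hahn--Banach theorem, $y^{-it}$ belongs to this set. \qed

\begin{proof}[Proof of Theorems \ref{T2}(2) and \ref{T3}(2)]
Use Lemma \ref{L2} with length $2C(2T)$ and with $W=1$ on $[0,\frac12]$. The sum over $m$ vanishes, so $L=D_W+O(1/T)$ on our segment, and $\|D_W\|\le T^{O(1)}$. For each $n>x$ occurring in $D_W$, replace $n^{-it}$ by the approximation from Proposition B. The result is a Dirichlet polynomial $D$ of length $x$, and the additional error is $T^{O(1)}e^{-T}$.

For Theorem \ref{T2}, apply the proposition with a number $\beta'$ strictly between $\beta_d(\theta)$ and $\beta$. Then $\|D\|\le T^{\beta'T+O(1)}\le T^{\beta T}$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

We first convert an approximation to $L$ into an approximation to $X$. Fix $0<\eta\le\frac14$ with $(1+3\eta)^d\le e^{1/10}$. Fix a smooth function $V$ supported in $[-\frac13,\frac13]$ and equal to $1$ on $[-\frac1{10},\frac1{10}]$. Define $k$ by $\int k(v)e^{i\lambda v}dv=V(\lambda)$. It is entire and decays rapidly in horizontal strips.

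Let $y=C(T)$ and $s=\half+it$ with $(1+\eta)T\le t\le(1+3\eta)T$. The argument of Lemma \ref{L3}, with $k$ in place of $g$, gives
$$
\int_{-\eta T}^{\eta T}L(s+iv)y^{iv}k(v)\,dv
=X(s)\sum_{m\ge1}\frac{\overline{a(m)}}{m^{1-s}}V\Big(\log\frac{my}{C(t)}\Big)+O(1/T)=X(s)+O(1/T).
$$
Let $F(t)$ be the same integral with $P$ in place of $L$. All translates of $F$ lie in the span $\mathcal V$ of the $K$ functions $e^{-i\lambda_jt}$. By Minkowski's inequality,
\begin{equation}\label{chirp}
\frac1T\int_{(1+\eta)T}^{(1+3\eta)T}|F(t)-X(\half+it)|^2dt\ll\E(P)+T^{-2}.
\end{equation}

On the other hand, $X$ has many nearly orthogonal translates. Fix a smooth probability density $w$ supported in $[1+\eta,1+2\eta]$, and work in $L^2(T^{-1}w(t/T)\,dt)$. For a large constant $M$, consider the unit vectors
$$
X_j(t)=X(\half+it+ijM),\qquad0\le j\le\eta T/M.
$$
By Stirling's formula $X(\half+it)=e^{-i\vartheta(t)}$, where $\vartheta''(t)\sim d/t$ and $\vartheta^{(r)}(t)\ll_rt^{1-r}$ for $r\ge2$. Two integrations by parts give $\langle X_j,X_{j'}\rangle\ll(M|j-j'|)^{-2}$ for $j\ne j'$. So we can fix $M$ such that the Gram matrix of the $X_j$ has norm at most $2$.

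Let $\Pi$ be the orthogonal projection onto $\mathcal V$. Summing over an orthonormal basis of $\mathcal V$, we get
$$
\sum_j\|\Pi X_j\|^2\le2K.
$$
If $\E(P)$ is below a small constant, then \eqref{chirp} shows that each $X_j$ is within $\frac12$ of the function $F(t+jM)\in\mathcal V$. Hence $\|\Pi X_j\|^2\ge\frac34$ for every $j$, and $K\ge3\eta T/(8M)$. \qed

\begin{thebibliography}{9}

\bibitem{BF} E. Bombieri and J. B. Friedlander, \emph{Dirichlet polynomial approximations to zeta functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 517--544.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{On the structure of the Selberg class, I: $0\le d\le1$}, Acta Math. \textbf{182} (1999), 207--241.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Na} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no. 4, 3--66.

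\bibitem{Ra} M. Radziwi\l\l, \emph{Limitations to mollifying $\zeta(s)$}, arXiv:1207.6583.

\bibitem{Sl} D. Slepian, \emph{Some asymptotic expansions for prolate spheroidal wave functions}, J. Math. and Phys. \textbf{44} (1965), 99--140.

\bibitem{So} K. Soundararajan, \emph{Degree 1 elements of the Selberg class}, Expo. Math. \textbf{23} (2005), 65--70.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
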